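\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}

\title{On the Erd\H{o}s Matching Problem with Minimum Positive Codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum positive codegree of an $r$-graph is the least number of edges containing an $(r-1)$-set which lies in some edge. For $s\ge 2$ and $b\le r$, we consider $n$-vertex $r$-graphs with no $s+1$ pairwise disjoint edges and minimum positive codegree at least $sb$. We prove that the unique largest one consists of all $r$-sets meeting a fixed set of size $(s+1)b-1$ in at least $b$ vertices, provided $n\ge(1+o(1))(s+1)r$, where the $o(1)$ term tends to $0$ as $b/\log s\to\infty$. This range of $n$ is asymptotically best possible. For fixed $s$ and arbitrary $b$, the same conclusion holds once $n$ is linear in $r$. This carries a theorem of Balogh, Lemons, and Palmer from intersecting families to the setting of the Erd\H{o}s matching conjecture.
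\end{abstract}

\section{Introduction}

An \textit{$r$-graph} is a family $\cH$ of $r$-element sets, called edges, and its \textit{matching number} $\nu(\cH)$ is the largest number of pairwise disjoint edges. The Erd\H{o}s--Ko--Rado theorem \cite{EKR} determines the largest $r$-graphs with $\nu(\cH)=1$. For larger matching numbers, the basic result was proved by Erd\H{o}s for large $n$, and by Frankl in the following range.

\begin{thm}[\cite{Erdos,Frankl13}]\label{thm:EMC}
If $\cH$ is an $n$-vertex $r$-graph with $\nu(\cH)\le s$ and $n\ge(2s+1)r-s$, then $|\cH|\le\binom nr-\binom{n-s}r$.
\end{thm}

The Erd\H{o}s matching conjecture asserts that for all $n\ge(s+1)r$, the maximum is attained either by the $r$-sets meeting a fixed $s$-set or by a complete $r$-graph on $(s+1)r-1$ vertices. After progress in \cite{FK,CLZ}, it was recently proved for $s$ large in terms of $r$ by Chi, Sun, and Wang \cite{CSW}, and for $s$ larger than an absolute constant in \cite{largeS}. We study this problem under a degree condition introduced by Balogh, Lemons, and Palmer \cite{BLP}.

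\begin{defn}
The \textit{minimum positive codegree} $\del^+_{r-1}(\cH)$ of a non-empty $r$-graph $\cH$ is the minimum, over all $(r-1)$-sets $S$ lying in some edge, of the number of edges containing $S$. We set $\del^+_{r-1}(\cH)=\infty$ if $\cH$ is empty.
\end{defn}

The extremal examples all have the following form, for which we use the terminology of \cite{Spiro}.

\begin{defn}
An \textit{$(a,b)$-kernel system} is an $r$-graph whose edges are all the $r$-sets with at least $b$ vertices in some fixed set $X$ of size $a$.
\end{defn}

For $1\le b\le r$ and $n\ge(s+1)r$, an $((s+1)b-1,b)$-kernel system has matching number $s$ and minimum positive codegree $sb$. These are the classical candidates for the matching problem; see \cite{Frankl87}. The cases $b=1$ and $b=r$ are the two constructions above, and the conjecture says that the intermediate ones never do better. When $s=1$, each of them becomes extremal under a codegree condition.

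\begin{thm}[\cite{BLP}]\label{thm:BLP}
Let $1\le b\le r$, and let $n$ be sufficiently large in terms of $r$. Among $n$-vertex $r$-graphs $\cH$ with $\nu(\cH)\le1$ and $\del^+_{r-1}(\cH)\ge b$, the ones with the most edges are the $(2b-1,b)$-kernel systems.
\end{thm}

Spiro \cite{Spiro} extended Theorem~\ref{thm:BLP} to $t$-intersecting hypergraphs, and Frankl and Wang \cite{FW} gave a short proof of it with a much smaller bound on $n$. Positive codegree conditions which force a perfect matching were found in \cite{HM,MZ}. We know of no earlier analogue of Theorem~\ref{thm:BLP} for $s\ge2$, even for large $n$. Our main result is such an analogue, and it holds almost as soon as there is room for $s+1$ disjoint edges.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $s\ge2$ and $1\le b\le r$, let $\gamma=\log(sb)/b$, and suppose
\[n\ge e^{C(\gamma+\sqrt\gamma)}(s+1)r.\]
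Among $n$-vertex $r$-graphs $\cH$ with $\nu(\cH)\le s$ and $\del^+_{r-1}(\cH)\ge sb$, the ones with the most edges are exactly the $((s+1)b-1,b)$-kernel systems.
\end{thm}

If $b/\log s\to\infty$, then $\gamma\to0$ and the hypothesis becomes $n\ge(1+o(1))(s+1)r$, uniformly in $r$. This is asymptotically best possible: for $b<r$ and $n=(s+1)r-1$, the complete $r$-graph satisfies both conditions and is larger than the kernel system. If $b\ge\log s$, then $n\ge C'sr$ suffices for an absolute constant $C'$, and for arbitrary $b$ it suffices that $n\ge C'' s^{1+C''/b}r$ for an absolute constant $C''$. Nothing is lost by assuming $b\le r$. Indeed, if $\del^+_{r-1}(\cH)>sr$, then any edge can be moved off a given set of at most $sr$ vertices one vertex at a time, so $\nu(\cH)\le s$ forces $\cH$ to be empty.

The first half of our argument also handles arbitrary values of the codegree. An $(a+k-1,a)$-kernel system has minimum positive codegree $k$ and matching number at most $\lceil k/a\rceil$, and we show that it minimizes the matching number for its size and codegree.

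\begin{thm}\label{thm:allk}
Let $k\ge2$, $1\le a\le r$, and $n\ge\max\{\lceil k/a\rceil r,\,r+k\}$. Suppose that an $n$-vertex $(a+k-1,a)$-kernel system has at most $\frac1{a+k}\binom nr$ edges. Then every $n$-vertex $r$-graph $\cH$ with at least as many edges as this system and with $\del^+_{r-1}(\cH)\ge k$ satisfies $\nu(\cH)\ge\lceil k/a\rceil$.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}

The proofs in \cite{BLP,Spiro} use sunflowers, which require $n$ to be much larger than $r$. We instead study the family of all sets containing an edge of $\cH$. If $\cH$ is as large as a kernel system, then the codegree condition forces this family to be as large as the corresponding family for the kernel system on every level above $r$. The matching condition says that it is no larger on average. Thus the two families have nearly the same size on most levels, and a second moment inequality then locates the kernel. Hypercontractivity turns this into an exact result.

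Throughout, $V$ is a set of $n$ vertices, $k\ge2$ is an integer, and we write $S+v$ for $S\cup\{v\}$. Logarithms are natural and the constants in $O(\cdot)$ are absolute. An \textit{upset} is a family of subsets of $V$ closed under taking supersets, and $\cH^\uparrow$ is the upset generated by $\cH$.

\begin{defn}
Given an upset $\cU$, let $L(S)=\{v:S+v\in\cU\}$ if $S\notin\cU$, and let $L(S)=\emptyset$ if $S\in\cU$. We say that $\cU$ is \textit{$k$-flexible} if every non-empty $L(S)$ has at least $k$ elements.
\end{defn}

Conditions of this kind go back to the work of Margulis \cite{Margulis} on sharp thresholds; see also \cite{TZ}.

\begin{lem}\label{lem:flex}
If $\del^+_{r-1}(\cH)\ge k$, then $\cH^\uparrow$ is $k$-flexible.
\end{lem}
\begin{proof}
If $v\in L(S)$, then $S+v$ contains an edge $h$, and $v\in h$. Each of the at least $k$ vertices $u$ with $(h\sm\{v\})+u\in\cH$ lies in $L(S)$.
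\end{proof}

Our first goal is a Kruskal--Katona theorem for flexible upsets. Let $D_m(\cU)$ be the probability that $V\sm M\notin\cU$ when $M$ is a uniformly random $m$-set. For real $x$, define
\[F^k_{n,m}(x)=\binom nm^{-1}\sum_{i=k}^m\binom xi\binom{n-x}{m-i}.\]
This is a polynomial of degree at most $m$, which is zero if $m<k$. For an integer $0\le x\le n$, it is the probability that $M$ contains at least $k$ of $x$ marked vertices. We omit the superscript when it equals $k$.

\begin{lem}\label{lem:mono}
For $k\le m\le n$, the polynomial $F_{n,m}$ increases strictly from $0$ to $1$ on $[k-1,n-m+k]$.
\end{lem}
\begin{proof}
It equals $0$ at $0,\ldots,k-1$ and equals $1$ at $n-m+k,\ldots,n$. By Rolle's theorem, its derivative has $(k-1)+(m-k)=m-1$ zeros outside $[k-1,n-m+k]$, and so it has none inside.
\end{proof}

The analogue of the next result for $k=1$ is Lov\'asz's form of the Kruskal--Katona theorem. As in Keevash's proof of that theorem \cite{Keevash}, we bound each vertex link and then average.

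\begin{prop}\label{prop:KK}
Let $\cU$ be a $k$-flexible upset, let $k\le m\le n$, and let $k-1\le x<n-m+k$. If $D_m(\cU)\le F_{n,m}(x)$, then $D_{m-1}(\cU)\le F_{n,m-1}(x)$.
\end{prop}
\begin{proof}
We use induction on $n$. Write $D_m=D_m(\cU)$, and note that $D_m<1$. If $D_m=0$, then $D_{m-1}=0$ and we are done; this includes the case $m=n$. Since $\cU$ is non-empty, a maximal set $S\notin\cU$ has $L(S)=V\sm S\ne\emptyset$, so $|V\sm S|\ge k$. Thus $D_{k-1}=0$, which settles the case $m=k$. We may therefore assume $k<m<n$ and $D_m>0$. By decreasing $x$ and using Lemma~\ref{lem:mono}, we may also assume $D_m=F_{n,m}(x)$, so $x>k-1$.

Let $j=n-m$. The $j$-sets of $\cU$ form a non-empty $j$-graph with minimum positive codegree at least $k$. Any such $j$-graph has at least $\binom{j+k-1}j$ edges, by induction on $j$: it has at least $j+k-1$ non-isolated vertices, each of degree at least $\binom{j+k-2}{j-1}$. Hence $D_m\le F_{n,m}(j+k-1)$, that is,
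\[k-1<x\le j+k-1.\]

For $v\in V$, the link $\cU_v=\{S\sub V\sm\{v\}:S+v\in\cU\}$ is a $k$-flexible upset on $n-1$ vertices. Put $p_v=D_m(\cU_v)$ and $q_v=D_{m-1}(\cU_v)$. The average of the points $(p_v,q_v)$ is $(D_m,D_{m-1})$. Let $S$ be a uniformly random $j$-subset of $V\sm\{v\}$, let $u$ be a uniformly random vertex outside $S+v$, and put $p'=\Pr[S\notin\cU]$ and $q'=\Pr[S+u\notin\cU]$. Then $q_v=\Pr[S+v\notin\cU]\le p'$ and
\[nD_m=jp_v+mp',\qquad nD_{m-1}=(j+1)q_v+(m-1)q'.\]
The event $v\in L(S)$ has probability $p'-q_v$, and on this event $S+u\in\cU$ with probability at least $(k-1)/(m-1)$. Therefore $(m-1)q'\le(m-k)p'+(k-1)q_v$. Eliminating $p'$ and $q'$ gives
\begin{align}
\tfrac jnp_v+\tfrac mnq_v&\le D_m,\label{eq:A}\\
\tfrac{j+k}nq_v-\tfrac{(m-k)j}{mn}p_v&\ge D_{m-1}-\tfrac{m-k}mD_m.\label{eq:B}
\end{align}

Let $f=F_{n-1,m}$, $g=F_{n-1,m-1}$, and $P(y)=(f(y),g(y))$. For an integer $y$, mark $y$ vertices and consider the upset of sets which miss fewer than $k$ marked vertices. For this upset, an unmarked vertex has $(p_v,q_v)=P(y)$ and gives equality in \eqref{eq:A}, while a marked vertex has $(p_v,q_v)=P(y-1)$ and gives equality in \eqref{eq:B}. We obtain
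\begin{align}
\tfrac jnf(y)+\tfrac mng(y)&=F_{n,m}(y),\label{eq:A0}\\
\tfrac{j+k}ng(y-1)-\tfrac{(m-k)j}{mn}f(y-1)&=F_{n,m-1}(y)-\tfrac{m-k}mF_{n,m}(y)=\tfrac kmF^{k+1}_{n,m}(y),\label{eq:B0}\\
\tfrac ynP(y-1)+(1-\tfrac yn)P(y)&=(F_{n,m}(y),F_{n,m-1}(y)).\label{eq:avg}
\end{align}
The last equality in \eqref{eq:B0} follows by deleting a random element from a random $m$-set. Each of these identities holds at more integers than its degree, so they hold for all real $y$.

Let $z=\max\{k-1,x-1\}$. Let $\ell(p,q)=q-g(x)-\sigma(p-f(x))$, where $\sigma$ is chosen so that $\ell(P(z))=0$. By Lemma~\ref{lem:mono} we have $\sigma>0$. Put $\psi(y)=\ell(P(y))$, so that $\psi(z)=\psi(x)=0$.

\begin{claim}\label{cl:line}
We have $\psi\le0$ on $[z,x]$, and $\psi(x-1)\ge0$.
\end{claim}
\begin{proof}
The polynomial $\psi$ has degree at most $m$, and it is constant on each of $\{0,\ldots,k-1\}$ and $\{j+k,\ldots,n-1\}$. Since $f(j+k-1)=f(j+k)=1$ and $g(j+k-1)<g(j+k)$, we have $\psi(j+k-1)<\psi(j+k)$. Rolle's theorem gives a zero of $\psi'$ between any two consecutive integers of the two sets above, and a further zero $\xi\in(z,x)$. These are $(k-1)+(m-k-1)+1=m-1$ zeros, so they are simple and there are no others. It follows that $\psi'>0$ on $(\xi,j+k]$ and $\psi'<0$ on $[k-1,\xi)$, which proves the first statement.

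If $x\ge k$, then $\psi(x-1)=\psi(z)=0$. Otherwise $z=k-1$ and $\psi(k-2)=\psi(k-1)=0$. As $\psi'(k-1)<0$ and $\psi'$ has only one zero in $(k-2,k-1)$, we have $\psi>0$ on this interval, which contains $x-1$.
\end{proof}

Suppose for contradiction that $D_{m-1}>F_{n,m-1}(x)$. We show that $\ell(p_v,q_v)\le0$ for every $v$. If $p_v\ge f(x)$, then \eqref{eq:A} and \eqref{eq:A0} give $q_v\le g(x)$, and so $\ell(p_v,q_v)\le0$. Otherwise $p_v=f(y)$ for some $k-1\le y<x$, and $q_v\le g(y)$ by induction. Then \eqref{eq:B} and \eqref{eq:B0} give
\[\tfrac kmF^{k+1}_{n,m}(x)<\tfrac{j+k}nq_v-\tfrac{(m-k)j}{mn}p_v\le\tfrac kmF^{k+1}_{n,m}(y+1).\]
By Lemma~\ref{lem:mono} with $k+1$ in place of $k$, this rules out $y+1\le x$. Thus $y\in[z,x]$, and $\ell(p_v,q_v)\le\psi(y)\le0$.

Averaging over $v$ and using \eqref{eq:avg} and Claim~\ref{cl:line}, we find
\[\ell(D_m,D_{m-1})\le0\le\tfrac xn\psi(x-1)=\ell(F_{n,m}(x),F_{n,m-1}(x)).\]
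Since $D_m=F_{n,m}(x)$, this says $D_{m-1}\le F_{n,m-1}(x)$, a contradiction.
\end{proof}

From now on, give the vertices independent labels which are uniform in $[0,1]$, let $V_p$ be the set of vertices with label at most $p$, and write $\mu_p(\mathcal F)=\Pr[V_p\in\mathcal F]$.

\begin{lem}\label{lem:levels}
Let $1\le a\le r$ and $n\ge r+k$. Let $\cK=\{S:|S\cap X|\ge a\}$ with $|X|=a+k-1$, and suppose that $\cK$ contains $\ep\binom nr$ sets of size $r$. If $\del^+_{r-1}(\cH)\ge k$ and $|\cH|\ge\ep\binom nr$, then $\cH^\uparrow$ has at least as many $j$-sets as $\cK$ for every $j\ge r$. Consequently,
\[\mu_p(\cH^\uparrow)\ge\mu_p(\cK)-\ep\Pr[|V_p|<r]\quad\text{for all }p.\]
\end{lem}
\begin{proof}
We have $D_m(\cK)=F_{n,m}(a+k-1)$. By Lemma~\ref{lem:flex}, we can apply Proposition~\ref{prop:KK} with $x=a+k-1$ for $m=n-r,n-r-1,\ldots,k$ in turn. This gives $D_m(\cH^\uparrow)\le D_m(\cK)$ for $k-1\le m\le n-r$, and both sides vanish for smaller $m$. For the last statement, note that $\cK$ contains at most an $\ep$ proportion of the $j$-sets when $j<r$.
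\end{proof}

The matching condition enters through the following inequality of Frankl. We include a short proof, for which we claim no novelty.

\begin{lem}[\cite{Frankl19}]\label{lem:mean}
If $\cH$ is non-empty and $\nu(\cH)\le s$, then $\int_0^1\mu_p(\cH^\uparrow)\,dp\le\frac s{s+1}$.
\end{lem}
\begin{proof}
For an ordering $\pi=(\pi_1,\ldots,\pi_n)$ of $V$, let $R=R(\pi)$ be the length of the shortest initial segment containing an edge. Define
\[\phi(\pi)=(\pi_{R+1},\ldots,\pi_n,\pi_R,\pi_{R-1},\ldots,\pi_1).\]
Reading $\phi(\pi)$ backwards recovers $R$ and hence $\pi$, so $\phi$ is a bijection. If $\sum_{i=0}^sR(\phi^i(\pi))\le n$, then the $s+1$ initial segments in question are disjoint blocks of $\pi$, contrary to $\nu(\cH)\le s$. Thus this sum is always at least $n+1$, and a random ordering has $\E R\ge\frac{n+1}{s+1}$. Since $\int_0^1\Pr[|V_p|=j]\,dp=\frac1{n+1}$ for every $j$, the integral in the statement equals $1-\frac{\E R}{n+1}$.
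\end{proof}

These two lemmas already give our second theorem.

\begin{proof}[Proof of Theorem~\ref{thm:allk}]
Let $c=\lceil k/a\rceil$, and let $\cK$ be as in Lemma~\ref{lem:levels}. The $a$th smallest of $a+k-1$ labels has mean $\frac a{a+k}$, so $\int_0^1\mu_p(\cK)\,dp=\frac k{a+k}$. Lemmas~\ref{lem:levels} and~\ref{lem:mean}, together with $ac\le a+k-1$, give
\[\frac1{\nu(\cH)+1}\le\frac a{a+k}+\frac r{(a+k)(n+1)}<\frac{ac+1}{c(a+k)}\le\frac1c.\qedhere\]
\end{proof}

We now need to understand when these estimates are nearly tight. Given a non-empty upset $\cU$ and a set $S$, define
\[T_S=\min\{p\ge0:S\cup V_p\in\cU\},\qquad\alpha(S)=\E[1-T_S],\qquad\beta(S)=\E[(1-T_S)^2].\]
Note that $\alpha$ is positive and increasing in $S$, that $\alpha(S)=1$ exactly when $S\in\cU$, and that
\[\alpha(\emptyset)=\int_0^1\mu_p(\cU)\,dp,\qquad\beta(\emptyset)=\int_0^12(1-p)\mu_p(\cU)\,dp.\]
Let $\Delta_v(S)=\alpha(S+v)-\alpha(S)$, so that
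\begin{equation}\label{eq:piv}
\Delta_v(S)=\int_0^1\Pr[v\in L(S\cup V_t)]\,dt.
\end{equation}
Suppose $S\notin\cU$ and let $n'=n-|S|$. The smallest label $\tau$ outside $S$ belongs to a uniformly random vertex $v\notin S$. Given $\tau$ and $v$, the variable $1-T_S$ is distributed as $1-\tau$ times a copy of $1-T_{S+v}$. Since $\E[(1-\tau)^i]=n'/(n'+i)$, we get
\begin{equation}\label{eq:rec}
\sum_v\Delta_v(S)=\alpha(S),\qquad(n'+2)\beta(S)=\sum_{v\notin S}\beta(S+v).
\end{equation}

The next lemma is a sharp variance bound with an explicit remainder. Controlling the variance of a hitting time by bounding one-step differences through a coupling is an idea of Aldous \cite{Aldous}. Define
\[\Phi(z)=\frac{(k+1)z^2}{k+z},\qquad\Delta^*(S)=\frac{\alpha(S)^2}{k-\alpha(S)},\qquad G(S)=\sum_v\Delta_v(S)\big(\Delta^*(S)-\Delta_v(S)\big).\]

\begin{lem}\label{lem:var}
If $\cU$ is a non-empty $k$-flexible upset, then $0\le\Delta_v(S)\le\Delta^*(S)$ for all $v$ and $S$, and
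\[\Phi(\alpha(\emptyset))-\beta(\emptyset)\ge\frac13\int_0^1(1-p)\,\E[G(V_p)]\,dp.\]
\end{lem}
\begin{proof}
Let $e(S)=\Phi(\alpha(S))-\beta(S)$. We show by downward induction on $|S|$ that $\Delta_v(S)\le\Delta^*(S)$ for all $v$, and that
\begin{equation}\label{eq:slack}
(n-|S|+2)e(S)\ge\sum_{v\notin S}e(S+v)+\tfrac13G(S)\ge0.
\end{equation}
If $S\in\cU$, then $e(S)$, $G(S)$, and every $\Delta_v(S)$ vanish. So let $S\notin\cU$ and $v\notin S$, and write $\alpha=\alpha(S)$ and $\alpha'=\alpha(S+v)$.

The time $t=T_{S+v}$ does not depend on the label of $v$. If $T_S>t$, then this label exceeds $t$, which has conditional probability $1-t$. In this case $v\in L(S\cup V_t)$, so $L(S\cup V_t)$ has at least $k$ elements. Given $t$ and $V_t$, their labels are independent and uniform in $(t,1]$, and $T_S$ is at most the smallest of them. The conditional expectation of $T_S-t$ is therefore at most $(1-t)/(k+1)$. By induction $e(S+v)\ge0$, so
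\[\alpha'-\alpha\le\frac{\beta(S+v)}{k+1}\le\frac{\Phi(\alpha')}{k+1}=\frac{\alpha'^2}{k+\alpha'}.\]
This rearranges to $\alpha'\le k\alpha/(k-\alpha)$, which is the inequality $\Delta_v(S)\le\Delta^*(S)$.

With $\Delta=\Delta_v(S)$ and $\Delta^*=\Delta^*(S)$, a direct computation gives
\[\Phi(\alpha)\Big(1+\frac{2\Delta}\alpha\Big)-\Phi(\alpha+\Delta)=\frac{(k+1)(k-\alpha)}{(k+\alpha)(k+\alpha+\Delta)}\,\Delta(\Delta^*-\Delta).\]
The fraction on the right is at least $\frac{k-1}{k+1}\ge\frac13$. Summing over $v\notin S$ and using both parts of \eqref{eq:rec} proves \eqref{eq:slack}.

Finally, iterate \eqref{eq:slack} starting from $S=\emptyset$. A set $S$ of size $j$ contributes $\frac13G(S)$ with coefficient
\[\frac{j!}{(n+2)(n+1)\cdots(n-j+2)}=\int_0^1(1-p)\,p^j(1-p)^{n-j}\,dp,\]
which gives the result.
\end{proof}

For the rest of the proof we fix $s\ge2$ and $b\ge1$, and we set
\[k=sb,\qquad N=(s+1)b-1=k+b-1,\qquad p_0=\tfrac1{s+1}.\]
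For an $N$-set $X$, let $\cK_X=\{S:|S\cap X|\ge b\}$. The quantity $\kappa(p)=\mu_p(\cK_X)$ does not depend on $X$.

\begin{prop}\label{prop:stability}
There is an absolute constant $C_0$ with the following property. Let $\del^+_{r-1}(\cH)\ge k$ and $\nu(\cH)\le s$, and let $\cU=\cH^\uparrow$. If $0<\ep\le k^{-C_0}$ and $\mu_p(\cU)\ge\kappa(p)-\ep$ for all $p$, then some $N$-set $X$ satisfies $\mu_{p_0}(\cK_X\sm\cU)=O(k^2\ep^{1/4})$.
\end{prop}
\begin{proof}
Let $\eta=\sqrt\ep$ and $\alpha_0=\frac s{s+1}=\frac k{N+1}$. For the upset $\cK_X$, the variable $1-T_\emptyset$ is distributed as the $k$th smallest of $N$ labels. Its first two moments are $\alpha_0$ and $\frac{k(k+1)}{(N+1)(N+2)}=\Phi(\alpha_0)$. For $\cU$, the hypothesis and Lemma~\ref{lem:mean} therefore give
\[\alpha_0-\ep\le\alpha(\emptyset)\le\alpha_0,\qquad\beta(\emptyset)\ge\Phi(\alpha_0)-\ep.\]
As $\Phi$ is increasing, Lemma~\ref{lem:var} gives $\int_0^1(1-p)\E[G(V_p)]\,dp\le3\ep$. Hence $\E[G(V_p)]\le6\eta$ for some $p\le\eta$. For this $p$ we also have
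\[\E[\alpha(V_p)]=\int_0^1\mu_{p+t-pt}(\cU)\,dt\le\frac{\alpha(\emptyset)}{1-p}\le\alpha(\emptyset)+2\eta.\]
Both $G(S)$ and $\alpha(S)-\alpha(\emptyset)$ are always non-negative, so we can fix a set $S$ for which both are at most $8\eta$.

Since $C_0$ is large, $\frac12\le\alpha(\emptyset)\le\alpha(S)<1$. Thus $S\notin\cU$ and $\Delta^*(S)\ge\frac1{4k}$. Put $\theta_v=\Delta_v(S)/\Delta^*(S)\in[0,1]$. By \eqref{eq:rec},
\[\sum_v\theta_v=\frac k{\alpha(S)}-1=N+O(k\eta),\qquad\sum_v\theta_v(1-\theta_v)=\frac{G(S)}{\Delta^*(S)^2}=O(k^2\eta).\]
Let $X=\{v:\theta_v>\frac12\}$. As $\min\{\theta,1-\theta\}\le2\theta(1-\theta)$, we have $|X|=N+O(k^2\eta)$, and hence $|X|=N$. Using \eqref{eq:piv}, we also have
\begin{equation}\label{eq:outside}
\int_0^1\E|L(S\cup V_t)\sm X|\,dt=\sum_{v\notin X}\Delta_v(S)\le\frac{2G(S)}{\Delta^*(S)}=O(k\eta).
\end{equation}

Now take any $p\le\frac12$, and condition on $V_p=W$, where $W\in\cK_X$ and $S\cup W\notin\cU$. For $t\ge p$ we have $|X\sm V_t|\le N-b=k-1$, so flexibility gives $|L(S\cup V_t)\sm X|\ge\frac1k|L(S\cup V_t)|$. Rescaling time and applying \eqref{eq:piv} and \eqref{eq:rec} to $S\cup W$, we get
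\[\int_p^1\E\big[|L(S\cup V_t)|\ \big|\ V_p=W\big]\,dt=(1-p)\alpha(S\cup W)\ge\tfrac14.\]
Comparing with \eqref{eq:outside} shows that $\Pr[V_p\in\cK_X,\ S\cup V_p\notin\cU]=O(k^2\eta)$. Moreover,
\[\int_0^1\Pr[S\cup V_p\in\cU,\ V_p\notin\cU]\,dp=\alpha(S)-\alpha(\emptyset)\le8\eta.\]
It follows that $\int_0^{1/2}\mu_p(\cK_X\sm\cU)\,dp=O(k^2\eta)$, so some $p\in[p_0-\sqrt\eta,p_0]$ has $\mu_p(\cK_X\sm\cU)=O(k^2\sqrt\eta)$. If $V_{p_0}\in\cK_X\sm\cU$, then either $V_p\in\cK_X\sm\cU$ or some vertex of $X$ has its label in $(p,p_0]$. The latter has probability at most $N\sqrt\eta$, and the result follows.
\end{proof}

To pass from Proposition~\ref{prop:stability} to an exact statement, we use a special case of the general hypercontractivity theorem. Here norms are taken with respect to $\mu_p$, and the noise operator $\mathrm T_\rho$ multiplies the degree $d$ part of the $p$-biased Fourier expansion by $\rho^d$.

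\begin{thm}[{\cite[Chapter 10]{OD}}]\label{thm:hyper}
If $0<p\le\frac12$ and $0\le\rho\le p^{1/6}/\sqrt2$, then every real function $f$ on the subsets of $V$ satisfies $\|\mathrm T_\rho f\|_2\le\|f\|_{3/2}$.
\end{thm}

\begin{prop}\label{prop:exact}
Let $b\le r$ and $J=\frac n{s+1}$, and suppose $J-12\sqrt J\ge r$. Let $\nu(\cH)\le s$, and suppose that $\cU=\cH^\uparrow$ has at least as many $j$-sets as $\cK_X$ for every $j\ge r$. If $\mu_{p_0}(\cK_X\sm\cU)<(12k^2)^{-6}$, then $\cH\sub\cK_X$.
\end{prop}
\begin{proof}
Call a set \textit{central} if its size is within $w=12\sqrt J$ of $J$, and note that $w\le J$. Let $\cB$ and $\cM$ be the families of central sets in $\cU\sm\cK_X$ and in $\cK_X\sm\cU$, respectively. Central sets have size at least $r$, so $\mu_{p_0}(\cM)\le\mu_{p_0}(\cB)$.

Independently put each vertex in $A$ with probability $p_0$, in $B$ with probability $p_0$, and in neither otherwise. Given $A$, the set $B$ contains each vertex outside $A$ independently with probability $1/s$. Let $\varphi(A)=\Pr[B\in\cM\mid A]$. Since
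\[\E[\mathbf 1_{v\in B}-p_0\mid A]=-\tfrac1s(\mathbf 1_{v\in A}-p_0),\]
the function $\varphi$ is obtained from $\mathbf 1_{\cM}$ by multiplying its degree $d$ part by $(-1/s)^d$. We have $1/s\le(s+1)^{-1/6}/\sqrt2$ for $s\ge2$, so Theorem~\ref{thm:hyper} gives
\begin{equation}\label{eq:hyp}
\|\varphi\|_2^2=\|\mathrm T_{1/s}\mathbf 1_{\cM}\|_2^2\le\mu_{p_0}(\cM)^{4/3}.
\end{equation}

\begin{claim}
If $A\in\cB$, then $\varphi(A)\ge\frac1{12k^2}$.
\end{claim}
\begin{proof}
Let $K=|X\sm A|\ge sb$ and $M=|V\sm(X\cup A)|$. Given $A$, the variables $Y_1=|B\cap X|$ and $Y_2=|B\sm X|$ are independent binomials with means $K/s$ and $M/s$. Consider the event
\begin{equation}\label{eq:event}
Y_1=\lfloor K/s\rfloor,\qquad M/s-5\sqrt J\le Y_2\le M/s.
\end{equation}
The value $\lfloor K/s\rfloor$ is a mode of $Y_1$, so the first condition has probability at least $\frac1{N+1}$. Similarly $\lfloor M/s\rfloor$ is a mode of $Y_2$, and $\Pr[Y_2\le\lceil M/s\rceil]\ge\frac12$ by \cite{KB}, so $\Pr[Y_2\le M/s]\ge\frac14$. The variance of $Y_2$ is at most $M/s\le2J$. By Chebyshev's inequality, the second condition has probability at least $\frac14-\frac2{25}>\frac18$.

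Suppose \eqref{eq:event} holds. Then $B\in\cK_X$. Also $(K+M)/s=(n-|A|)/s$ is within $w/2$ of $J$, and $|B|$ is within $1+5\sqrt J\le w/2$ of $(K+M)/s$, so $B$ is central. Condition further on the values of $Y_1$ and $Y_2$. Since $sY_1\le K$ and $sY_2\le M$, we can choose $s$ pairwise disjoint random subsets of $V\sm A$, each having the conditional distribution of $B$. They cannot all lie in $\cU$, because $A\in\cU$ and $\nu(\cH)\le s$. Thus $B\in\cM$ with conditional probability at least $1/s$. In total $\varphi(A)\ge\frac1{8s(N+1)}$, and $s(N+1)=(s+1)k\le\frac32k^2$.
\end{proof}

The claim and \eqref{eq:hyp} give
\[(12k^2)^{-2}\mu_{p_0}(\cB)\le\mu_{p_0}(\cM)^{4/3}\le\mu_{p_0}(\cM)^{1/3}\mu_{p_0}(\cB),\]
so $\cB$ is empty. Suppose some edge $h\in\cH$ is not in $\cK_X$. Then $h$ misses some $k$-subset $Q$ of $X$. As $r\le\lfloor J\rfloor\le n-k$, we can extend $h$ to a set of size $\lfloor J\rfloor$ which misses $Q$. This set lies in $\cB$, a contradiction.
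\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $((s+1)b-1,b)$-kernel systems satisfy both conditions, it suffices to show that any $\cH$ which satisfies them and has at least as many edges is such a system.

Write $n=e^u(s+1)r$, so that $u\ge C(\gamma+\sqrt\gamma)$, and let $\ep\binom nr$ be the number of edges of the kernel system. A random $r$-set contains on average $Nr/n\le be^{-u}$ vertices of a given $N$-set. Taking $C\ge1$, the Chernoff bound for the hypergeometric distribution \cite{Hoeffding} gives
\[\ep\le\exp\big(-b(u-1+e^{-u})\big)\le\exp\big(-\tfrac b3\min\{u,u^2\}\big)\le k^{-C/3}.\]
With $J=\frac n{s+1}=e^ur$, we also have
\[\frac{J-r}{\sqrt J}=\sqrt r\,(e^{u/2}-e^{-u/2})\ge u\sqrt b\ge C\sqrt{\log k}\ge12\]
when $C$ is large.

We have $n\ge(s+1)r\ge r+k$, so Lemma~\ref{lem:levels} applies with $a=b$. It shows that $\cU=\cH^\uparrow$ has at least as many $j$-sets as $\cK_X$ for every $N$-set $X$ and every $j\ge r$, and that $\mu_p(\cU)\ge\kappa(p)-\ep$ for all $p$. For $C$ large, Proposition~\ref{prop:stability} then provides an $N$-set $X$ with
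\[\mu_{p_0}(\cK_X\sm\cU)=O(k^{2-C/12}),\]
and this is less than $(12k^2)^{-6}$ because $k\ge2$. By Proposition~\ref{prop:exact}, $\cH$ is contained in the kernel system on $X$. It has at least as many edges as this system, so the two are equal.
\end{proof}

The only property of $n$ that we used, apart from $J-12\sqrt J\ge r$, is that the kernel system has edge density at most a fixed negative power of $sb$. This is the source of the factor $s^{O(1/b)}$ in our bound when $b$ is small compared to $\log s$. Theorem~\ref{thm:EMC} shows that this factor is unnecessary for $b=1$, and we expect that $n\ge Csr$ always suffices.

We have not shown that the codegree hypothesis of Theorem~\ref{thm:main} is optimal. It cannot be lowered to $s(b-1)$ when $b\ge2$ and $n$ is large, because of the $((s+1)(b-1)-1,b-1)$-kernel system. By analogy with the main theorem of \cite{Spiro}, we expect that $\del^+_{r-1}(\cH)>s(b-1)$ is enough. It also remains to determine what happens when $n$ is very close to $(s+1)r$, where a complete $r$-graph on $(s+1)r-1$ vertices competes with the kernel system.

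\end{document}
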